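\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Matrix Waring Problem for Arbitrary Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be nonconstant noncommutative polynomials over any field. We prove that every sufficiently large nonscalar matrix has the form $f(X)+g(Y)$ unless its trace forbids this, and that over finite fields $f(X)+g(Y)$ is almost uniformly distributed subject to the same restriction. Over all commutative rings we prove a corresponding theorem with three summands. In particular, for $n$ large in terms of $k$, every matrix in $M_n(\Z)$ is a sum of three $k$th powers.
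\end{abstract}

\maketitle

\section{Introduction}

Waring's problem asks how many $k$th powers are needed to represent every natural number. In its version for finite simple groups, the power is replaced by an arbitrary word. After Shalev \cite{Sh} had shown that three factors suffice, Larsen, Shalev and Tiep \cite{LST} proved that $w_1(G)w_2(G)=G$ for any two nontrivial words and every sufficiently large nonabelian finite simple group $G$. They later showed that the product is almost uniformly distributed \cite{LST2}. For matrix algebras the counterpart of a word is a noncommutative polynomial. In this article we prove the analogues of both theorems for all such polynomials, and the analogue of Shalev's theorem over all commutative rings.

The earlier results with two summands restrict either the polynomial or the field. For $x^k$ over finite fields, Larsen conjectured that two summands suffice. Kishore and Singh \cite{KS}, continuing \cite{Ki}, proved this for large $q$; see also \cite{KVZ}. Breaz \cite{Br} treated $q\neq2$ with $q^n>(k-1)^4$, and Kishore and Mallick \cite{KM2} proved the whole conjecture. For a general polynomial $f$ over an algebraically closed field of characteristic zero, Bre\v sar and Vol\v ci\v c \cite{BV} answered a question of Bre\v sar and \v Semrl \cite{BS}: large traceless matrices are differences of two values of $f$. They also showed that large nonscalar matrices are linear combinations of two values when $f$ is not a sum of commutators. A recent survey is \cite{BM}.

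A constant term only translates the values by a scalar matrix, so \emph{the polynomials $f$ and $g$ have constant term zero throughout}. For a commutative ring $R$ and $f\in R\langle x_1,\dots,x_m\rangle$, put
$$
\T(f)=\T_R(f)=\{\tr f(X): n\geq 1,\ X\in M_n(R)^m\}.
$$
This is an additive subgroup of $R$, and it is easily computed (Lemma \ref{traces}). Over a field of characteristic zero it is the whole field, unless $f$ is a sum of commutators. Our main result says that the trace is the only obstruction.

\begin{thm}\label{fields}
For all $d,m\geq1$ there is a constant $N(d,m)$ with the following property. Let $\F$ be any field, let $f,g\in\F\langle x_1,\dots,x_m\rangle$ be nonzero of degree at most $d$, and let $n\geq N(d,m)$. Then a nonscalar matrix $A\in M_n(\F)$ can be written as
$$
A=f(X)+g(Y),\qquad X,Y\in M_n(\F)^m,
$$
if and only if $\tr A\in\T(f)+\T(g)$. Moreover, with an absolute constant $c$, the condition on $n$ may be replaced by
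\begin{enumerate}[(a)]
\item $n\geq c\,(d\log 2d)^2$, if $\F$ is finite, algebraically closed, or of characteristic zero;
\item $n\geq c\,d\log 2d$, if $\tr A=0$;
\item $n\geq 26d+28$, if $\tr A=0$ and $\F$ is infinite.
\end{enumerate}
\end{thm}

Scalar matrices have to be excluded (Proposition \ref{sharp}). The standard polynomial of degree $2n$ vanishes on $M_n(\F)$ by the Amitsur--Levitzki theorem, so the bound in (c) has the right order of magnitude.

Over $\Z$, Vaserstein showed that every matrix of size at least $2$ is a sum of three squares \cite{V1}, and that every large matrix is a sum of ten $k$th powers \cite{V2}. Richman \cite{Ri} obtained seven $k$th powers for $n\geq k$, and we know of no smaller number valid for general $k$. For arbitrary polynomials, Bre\v sar \cite{B} obtained bounds in the thousands over commutative algebras over a field of characteristic zero. For large $n$ we reach the optimal number.

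\begin{thm}\label{rings}
Suppose that the coefficients of $f\in\Z\langle x_1,\dots,x_m\rangle$ have greatest common divisor $1$. There is a constant $N(f)$ such that for every commutative ring $R$, every $n\geq N(f)$ and every $A\in M_n(R)$ the following are equivalent:
\begin{enumerate}[(i)]
\item $A$ is a sum of values of $f$ on $M_n(R)$;
\item $\tr A\in\T_R(f)$;
\item $A$ is a sum of three values of $f$ on $M_n(R)$.
\end{enumerate}
In particular, every matrix in $M_n(\Z)$ is a sum of three $k$th powers when $n\geq N(x^k)$.
\end{thm}

For each $f=x^k$ with $k\geq2$, the equivalence is false with two in place of three (Proposition \ref{sharp}). Over finite fields we also obtain an asymptotic formula for the number of representations of almost all matrices of admissible trace.

\begin{thm}\label{uniform}
Let $f,g\in\F_q\langle x_1,\dots,x_m\rangle$ be nonzero of degree at most $d$. Let $\mu$ be the distribution of $f(X)+g(Y)$ for independent uniformly random $X,Y\in M_n(\F_q)^m$, and let $\mu_0$ be the uniform distribution on the matrices with trace in $\T(f)+\T(g)$. There are constants $c(d)>0$ and $N'(d,m)$, independent of $q$, such that for $n\geq N'(d,m)$,
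$$
\sum_{A\in M_n(\F_q)}|\mu(A)-\mu_0(A)|\leq q^{-c(d)n}.
$$
\end{thm}

Let us outline the proofs. In \cite{BS,BV} one finds a diagonal value of $f$ with distinct eigenvalues, and splits $A$ into an upper and a lower triangular matrix. Over $\F_2$ or $\mathbb Q$ the eigenvalues cannot be expected to lie in the field. We replace the triangular splitting by the following statement of linear algebra.

\begin{thm}\label{classes}
Let $\F$ be any field, let $A\in M_n(\F)$ be nonscalar, and let $4\leq k\leq n-5$. Then one of the numbers $a=k$, $a=k+1$ has the following property. Whenever $P_1,P_2,Q\in\F[t]$ are monic of degrees $a$, $n-a$, $n$, and the roots of $P_1P_2Q$ have sum $\tr A$, there are $B,C\in M_n(\F)$ with characteristic polynomials $P_1P_2$ and $Q$ such that $A=B+C$.
\end{thm}

Multiplicative results of this kind are due to Lev \cite{Le} and to B\"unger and Nielsen \cite{BN}. The closest additive result is that of Kishore and Mallick \cite{KM1}, who estimate the number of decompositions over $\F_q$ when $P_1$ is linear and $P_2,Q$ are irreducible. Their argument and ours use cyclic vectors to assign a characteristic polynomial, a device from control theory \cite{Wo}.

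It then remains to find values of $f$ with prescribed trace and separable characteristic polynomial. We start from a tuple giving the right trace, and add $z$ times a tuple of long weighted cycles. The trace does not notice the cycles, whereas they govern the eigenvalues as $z\to\infty$. Small fields are handled by passing to an extension and restricting scalars, as in \cite{KS}. Over a ring there are no canonical forms. There we use two block triangular summands, in the manner of \cite{BS,BV}, and show that a single further value of $f$ supplies all the diagonal blocks. Theorem \ref{uniform} follows the plan of \cite{LST2}: a random value has a small centralizer, and large conjugacy classes have small Fourier coefficients.

In \S\ref{reduction} we determine the possible traces. Theorem \ref{classes} is proved in \S\ref{field1}, and the values with distinct eigenvalues are constructed in \S\ref{field2}. The ingredients needed for rings are in \S\ref{ring}. In \S\ref{main} we deduce Theorems \ref{fields}--\ref{uniform} and give the counterexamples mentioned above. Two appendices contain the character sum estimates and a determinant identity.

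\section{Notation}

All rings have a unity, $R$ is a commutative ring, and $\F$ is a field. A \emph{word} is a monomial in $x_1,\dots,x_m$, and $|w|$ is its length. A nonempty word is \emph{primitive} if it is not a proper power; its $|w|$ cyclic rotations are then distinct. We fix a set $\mathcal W$ of representatives of the primitive words up to rotation. Every nonempty word is a rotation of $w^j$ for a unique $w\in\mathcal W$ and $j\geq 1$.

A \emph{value of $f$ of size $n$} is a matrix $f(X)$ with $X\in M_n(R)^m$. We write $\chi_A(t)$ for the characteristic polynomial of $A$, $A\oplus B$ for the block diagonal sum, and $E_{i,j}$ for the matrix units. Companion matrices have their ones on the subdiagonal. A column vector $u\in\F^n$ is \emph{cyclic} for $A$ if the vectors $A^ju$ span $\F^n$. A row vector $v$ is cyclic for $A$ if $v^T$ is cyclic for $A^T$. Two polynomials are \emph{comaximal} if they generate the unit ideal.

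\section{Reducing the Problem}\label{reduction}

Conjugates and direct sums of values of $f$ are values of $f$, and so are the zero matrices. In particular, over a field, any matrix which shares a separable characteristic polynomial with a value of $f$ is itself a value. Over a ring we use instead the following standard fact.

\begin{lem}\label{sylvester}
A block triangular matrix over $R$ whose diagonal blocks have pairwise comaximal characteristic polynomials is conjugate to the direct sum of these blocks.
\end{lem}

\begin{proof}
By induction we may assume that there are two blocks $B_1,B_2$. Conjugation by a block unitriangular matrix changes the corner block by $B_1Y-YB_2$. Let $\lambda$ be left multiplication by $B_1$, and $\rho$ right multiplication by $B_2$. In the commutative ring $R[\lambda,\rho]$, the element $\lambda-\rho$ divides $\chi_{B_1}(\lambda)-\chi_{B_1}(\rho)=-\chi_{B_1}(\rho)$, which is a unit. So the corner block can be removed.
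\end{proof}

The next lemma allows us to realize any admissible trace in a block of bounded size.

\begin{lem}\label{traces}
Let $f\in R\langle x_1,\dots,x_m\rangle$ have degree at most $d$. Then $\T(f)$ is an additive group, and each of its elements is the trace of a value of $f$ of any given size $\geq s$, where $s=d^2m^d$.

If $R$ is a field which is algebraically closed or of characteristic zero, we may take $s=d$, and $\T(f)=R$ unless $f$ is a sum of commutators. If $R=\F_q$, we may take $s=d(1+\lfloor\log_2d\rfloor)$.
\end{lem}

\begin{proof}
First let $h\in zR[z]$ have degree at most $e$. For a square matrix $C$ and $\Phi_C(z)=\det(I-zC)$, Newton's identities say that $-z\Phi_C'/\Phi_C=\sum_{j\geq1}\tr(C^j)z^j$. Hence $\tr h(C)=\phi(\Phi_C)$, where $\phi$ is a homomorphism from the multiplicative group $1+zR[z]$ modulo $z^{e+1}$ to $(R,+)$. Every element of this group is $\Phi_C$ for a companion matrix $C$ of size $e$. Thus $\T(h)$ is the image of $\phi$, and it is attained in size $e$.

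Modulo sums of commutators, $f$ equals $\sum_{w\in\mathcal W}f_w(w)$, where $f_w\in zR[z]$ has degree at most $d/|w|$. At most $dm^d$ of the $f_w$ are nonzero, and $\T(f)\subseteq\sum_w\T(f_w)$. Let $w=x_{i_1}\cdots x_{i_\ell}\in\mathcal W$ with $\ell\leq d$, and let $C$ have size $\lfloor d/\ell\rfloor$. Define a tuple $X$ of block matrices, with blocks indexed by $\Z/\ell\Z$, as follows. The $(j,j+1)$ block of $X_{i_j}$ is $C$ for $j=1$ and $I$ for the other $j$, and all remaining blocks vanish. The trace of a word in $X$ is a sum over the closed walks on this labelled cycle which spell the word. It therefore vanishes unless the word is a rotation of a power of $w$, and $\tr w(X)^j=\tr C^j$ because $w$ is primitive. Thus $\tr f(X)=\tr f_w(C)$, and $X$ has size at most $d$. Taking direct sums, we obtain
$$
\T(f)=\sum_{w\in\mathcal W}\T(f_w),
$$
where each summand costs size at most $d$. Padding with zeros gives the first assertion.

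Now let $R$ be a field. If all the $f_w$ vanish, then $f$ is a sum of commutators and $\T(f)=0$. Otherwise let $f_w\neq0$ have degree $e$ and leading coefficient $\gamma$. If $R$ is algebraically closed, then $f_w(R)=R$. In characteristic zero, the companion matrix $C$ of $t^e-\alpha$ gives $\tr f_w(C)=e\gamma\alpha$. In both cases $\T(f_w)=R$. If $R=\F_q$, then $|\T(f_w)|\geq|f_w(\F_q)|\geq q/d$. Any further summand which enlarges the group at least doubles it, so at most $\log_2d$ further summands are needed.
\end{proof}

\section{Field Case-I: Sums of Two Conjugacy Classes}\label{field1}

We begin with a lemma whose point is that it holds over $\F_2$ as well.

\begin{lem}\label{cyclic}
Let $n\geq4$, $A\in M_n(\F)$ and $0\neq u\in\F^n$, and let $P\in\F[t]$ be monic of degree $n$. There is $B\in M_n(\F)$ such that $\chi_B=P$ and $u$ is cyclic for $A-B$.
\end{lem}

\begin{proof}
It suffices to find $B$ such that $u$ is cyclic for both $B$ and $A-B$. Indeed, replacing $B$ by $B+uy$ for a row vector $y$ preserves both properties, and makes $\chi_B$ arbitrary, by Lemma \ref{det}(a).

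We first observe that for linearly independent vectors $y,y'$ and a square matrix $A'$ of the same size, there is $B'$ such that $y$ is cyclic for $B'$ and $y'$ is cyclic for $A'-B'$. To see this, take a basis which begins with $y$ and ends with $y'$. Let $B'$ have ones on the subdiagonal and zeros below it. Choose its entries above the diagonal so that $A'-B'$ has ones on the superdiagonal and zeros above it.

Now take $u$ as the first basis vector, and write
$$
A=\begin{bmatrix}*&*\\ \alpha&A'\end{bmatrix},\qquad B=\begin{bmatrix}0&0\\ y&B'\end{bmatrix},
$$
with $A',B'$ of size $n-1$. Whatever the first row of $B$ may be, the span of $u,Bu,\dots,B^ju$ is the direct sum of $\F u$ and the span of $y,B'y,\dots,B'^{\,j-1}y$. So we need $y$ to be cyclic for $B'$, and $\alpha-y$ to be cyclic for $A'-B'$.

If $u$ is not an eigenvector of $A$, then $\alpha\neq0$. Choose $y\notin\F\alpha$ and apply the observation to $y$ and $\alpha-y$. This case needs only $n\geq3$. Suppose that $\alpha=0$. If $A'$ is nonscalar, choose a nonzero $y$ which is not an eigenvector of $A'$, and apply the preceding case in size $n-1\geq3$. If $A'$ is scalar, any $B'$ with a cyclic vector $y$ will do.
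\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
Put $A$ in rational canonical form. As $A$ is nonscalar, some companion block has size at least $2$. If there are $j$ blocks of size $1$, place $\min(j,k)$ of them at the beginning and the others at the end. The index $k+1$ then belongs to a block of size at least $2$. So the $(a+1,a)$ entry of $A$ is $1$ for $a=k$ or for $a=k+1$. All entries below the subdiagonal vanish, and therefore
$$
A=\begin{bmatrix}A_1&A_{12}\\ uv&A_2\end{bmatrix},
$$
where $A_1$ has size $a\geq4$, $A_2$ has size $n-a\geq4$, $u$ is a nonzero column and $v$ is a nonzero row.

By Lemma \ref{cyclic} and its transpose, there are $B_1,B_2$ with $\chi_{B_i}=P_i$ such that $v$ is cyclic for $A_1-B_1$ and $u$ is cyclic for $A_2-B_2$. Put
$$
B=\begin{bmatrix}B_1&A_{12}-Z\\0&B_2\end{bmatrix},\qquad
C=\begin{bmatrix}A_1-B_1&Z\\ uv&A_2-B_2\end{bmatrix}.
$$
For every $Z$ we have $A=B+C$ and $\chi_B=P_1P_2$, and $\tr C$ is the sum of the roots of $Q$. By Lemma \ref{det}(b), some choice of $Z$ gives $\chi_C=Q$.
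\end{proof}

\section{Field Case-II: Values with Distinct Eigenvalues}\label{field2}

In this section $f\in\F\langle x_1,\dots,x_m\rangle$ is nonzero of degree $\delta\leq d$, and $f_\delta$ is its homogeneous part of degree $\delta$. A \emph{weighted cycle} of size $M$ is a matrix $\sum_{j\in\Z/M\Z}y_jE_{j,j+1}$. The first lemma is a cyclic form of the staircase argument from the theory of polynomial identities.

\begin{lem}\label{shift}
Let $M\geq\delta$, and let $K$ be an extension field of $\F$ with $|K|>\delta M$. There is a tuple $S$ of weighted cycles of size $M$ over $K$ such that $f_\delta(S)$ is invertible. If $\gcd(M,\delta)=1$, its characteristic polynomial is $t^M-\gamma$ with $\gamma\neq0$.
\end{lem}

\begin{proof}
Let $S_i=\sum_jy_{i,j}E_{j,j+1}$. Then $f_\delta(S)=\sum_j\gamma_jE_{j,j+\delta}$, where $\gamma_j$ arises from $f_\delta$ by replacing each word $x_{i_1}\cdots x_{i_\delta}$ with $y_{i_1,j}\,y_{i_2,j+1}\cdots y_{i_\delta,j+\delta-1}$. Since $M\geq\delta$, distinct words give distinct commutative monomials. Hence $\gamma=\prod_j\gamma_j$ is a nonzero polynomial of degree $\delta M$, and we can choose the weights in $K$ so that it does not vanish. If $\gcd(M,\delta)=1$, the permutation $j\mapsto j+\delta$ is an $M$-cycle, which gives the last assertion.
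\end{proof}

Fix $s\geq1$ and put $L=s(d+1)$. Call an integer $M$ \emph{suitable} if $M\geq L$, $\gcd(M,\delta)=1$, and $M\neq0$ in $\F$.

\begin{lem}\label{sizes}
Every integer $\nu\geq13L$ is a sum of suitable integers.
\end{lem}

\begin{proof}
First let $\nu\geq8L$ be even. By the Chinese remainder theorem there is a residue class of integers $M$ modulo $2\delta$ for which $M$ and $\nu-M$ are prime to $2\delta$. It has three members in $[L,L+6\delta)$. If $\F$ has positive characteristic $p\nmid2\delta$, these are distinct modulo $p$, and we choose one which is congruent to neither $0$ nor $\nu$. Otherwise we choose any of them. As $\delta<L$, both $M$ and $\nu-M$ are suitable. If $\nu\geq13L$ is odd, one of the two integers in $[L,L+4\delta)$ which are $1$ modulo $2\delta$ is suitable. Subtracting it leads to the even case.
\end{proof}

\begin{prop}\label{separable}
Let $H$ be an additive subgroup of $\F$ whose elements are all traces of values of $f$ of size $s$. Put $N_0=13L$ if $\F$ is infinite, and $N_0=c_0L\log L$ if $\F$ is finite, where $c_0$ is a large absolute constant. Let $n\geq N_0$, let $\tau\in H$, and let $Q\in\F[t]$ be monic of degree at most $n$. Then $f$ has a value in $M_n(\F)$ with trace $\tau$ whose characteristic polynomial is separable and prime to $Q$.
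\end{prop}

\begin{proof}
We first construct one block. Let $M$ be suitable, let $X^0\in M_s(\F)^m$, and take $K$ and $S$ as in Lemma \ref{shift}. Call the indices $d+1,2(d+1),\dots,s(d+1)$ \emph{marked}. Let $\widetilde X$ be the tuple of size $M$ which has $X^0$ in the marked rows and columns and zeros elsewhere. For an indeterminate $z$ put
$$
X(z)=\widetilde X+zS,\qquad P(z,t)=\det\bigl(tI-f(X(z))\bigr).
$$
Expand the trace of a word in $X(z)$ as a sum over closed walks. A closed walk which uses an entry of $S$ either goes round the whole cycle, or follows the cycle from one marked index to the next. In both cases its length exceeds $d$. Hence
\begin{equation}\label{sametrace}
\tr f(X(z))=\tr f(X^0).
\end{equation}

Extend the absolute value $|h|=2^{\deg h}$ of $K(z)$ to an algebraic closure. The matrix $z^{-\delta}f(X(z))$ has entries in $K[z^{-1}]$ and reduces to $f_\delta(S)$, which has $M$ distinct nonzero eigenvalues. So the roots $\lambda_1,\dots,\lambda_M$ of $P$ are distinct, and $|\lambda_i|=2^\delta$. For monic $Q'\in\F[t]$, it follows that the discriminant and the resultant
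\begin{equation}\label{disc}
\prod_{i\neq i'}(\lambda_i-\lambda_{i'}),\qquad \prod_iQ'(\lambda_i)
\end{equation}
are nonzero elements of $K[z]$, of degrees at most $dM^2$ and $dM\deg Q'$.

\medskip
\noindent\textbf{(Case $\F$ infinite):} Take $K=\F$, and specialize $z$ away from the zeros of \eqref{disc}. This gives a value of size $M$, with any prescribed trace in $H$, whose characteristic polynomial is separable and prime to $Q'$. Write $n$ as a sum of suitable integers and choose such blocks successively. At each step let $Q'$ be the product of $Q$ and the characteristic polynomials of the earlier blocks. Give one block trace $\tau$ and the others trace $0$. Their direct sum is the required value.

\medskip
\noindent\textbf{(Case $\F=\F_q$):} Let $r$ be least with $q^r>n^6$, so that $r\leq1+6\log_2n$. If $c_0$ is large enough, then $n\geq(r+1)(26L+r)$. Choose $n''\equiv n\pmod r$ in $[13L,13L+r)$. Then $n=rn'+(r+1)n''$ with an integer $n'\geq13L$. By Lemma \ref{sizes}, $n$ is a sum of numbers $\rho M$ with $M$ suitable and $\rho\in\{r,r+1\}$, and both values of $\rho$ occur.

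For a summand $\rho M$, take $K=\F_{q^\rho}$, and let $\deg Q'\leq2n$. Let $P_j$ arise from $P$ by raising its coefficients, which lie in $K[z]$, to the power $q^j$. For $j\geq1$ the resultant of $P$ and $P_j$ is
\begin{equation}\label{frob}
\prod_{i,i'}\bigl(\lambda_i-\lambda_{i'}^{q^j}\bigr).
\end{equation}
Each factor has absolute value $2^{\delta q^j}$, so this is a nonzero polynomial in $z$ of degree $\delta M^2q^j$. The polynomials \eqref{disc}, together with \eqref{frob} for $1\leq j\leq\rho/2$, have at most
$$
dn^2(1+2+2q^{\rho/2})\leq n^3q^{\rho/2}<q^\rho
$$
zeros. Choose $z_0\in K$ which is not among them.

Through an embedding of $\F_q$-algebras $M_M(K)\subset M_{\rho M}(\F_q)$, the matrix $f(X(z_0))$ becomes a value of $f$ over $\F_q$ with characteristic polynomial $\prod_{j=0}^{\rho-1}P_j(z_0,t)$. Each factor is separable and prime to $Q'$. If two factors had a common root, a power of the Frobenius map would carry it to a common root of $P(z_0,t)$ and $P_j(z_0,t)$ for some $1\leq j\leq\rho/2$. So the product is separable. By \eqref{sametrace} the trace of this block is $\rho\tr f(X^0)$.

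One of $r$, $r+1$ is prime to the characteristic $p$, and $H$ is a vector space over $\F_p$. So we may take $\tr f(X^0)=\tau/\rho$ in one block and $X^0=0$ in all others. We conclude as in the infinite case.
\end{proof}

\section{Ring Case}\label{ring}

In this section $f$ is as in Theorem \ref{rings}, $d=\deg f$, and $s=d^2m^d$. We use the following theorem of Skolem \cite{Sk}: \emph{a polynomial $\Delta\in\Z[z_1,\dots,z_r]$ whose coefficients have greatest common divisor $1$ takes a unit value at some tuple of algebraic integers.} It is also the case of Rumely's local-global principle \cite{Ru} given by the hypersurface $z_0\Delta=1$.

\begin{lem}\label{comax}
For some $b\geq1$ there are values $B_0=0,B_1,\dots,B_6$ of $f$ in $M_b(\Z)$ whose characteristic polynomials are pairwise comaximal in $\Z[t]$.
\end{lem}

\begin{proof}
We may allow different sizes, since these can be equalized by taking direct sums of copies. Suppose that $B_0,\dots,B_{j-1}$ have been found, and let $Q$ be the product of their characteristic polynomials. Consider $\Delta(X)=\det Q(f(X))$ as a polynomial in the entries of $m$ matrices of size $d$.

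Let $p$ be a prime. The reduction $\bar f$ of $f$ modulo $p$ is nonzero, say of degree $\delta$. Apply Lemma \ref{shift} to $\bar f$ with $M=d$ and $K=\overline{\F}_p$. Then $\Delta(zS)\in K[z]$ has leading coefficient $\det(\bar f_\delta(S))^{\deg Q}\neq0$. Hence no prime divides all the coefficients of $\Delta$.

By Skolem's theorem $Q(f(X))\in GL_d(\mathcal O)$ for some tuple $X$ over the ring of integers $\mathcal O$ of a number field. A $\Z$-basis of $\mathcal O$ turns $f(X)$ into a value $B_j$ over $\Z$ with $\det Q(B_j)=\pm1$. This determinant is the resultant of $\chi_{B_j}$ and $Q$, so it lies in the ideal which they generate.
\end{proof}

Let $n\geq7(s+6b)$. Write $n=6a+e$ with $b\mid a$ and $s\leq e<s+6b$; then $e\leq a$. We partition $n\times n$ matrices into blocks of sizes $a,a,a,a,a,a,e$.

\begin{prop}\label{diagonal}
If $A\in M_n(R)$ and $\tr A\in\T_R(f)$, then some value of $f$ in $M_n(R)$ has the same seven diagonal blocks as $A$.
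\end{prop}

\begin{proof}
In size $a$, let $S=\sum_{i<a}E_{i+1,i}$ and $T=E_{1,a}$. Every traceless matrix in $M_a(R)$ has the form $[Y,S]+[Y',T]$. Indeed, $[E_{i,j},S]=E_{i,j-1}-E_{i+1,j}$, where matrix units with an index out of range are zero, and $[E_{a,j},T]=-E_{1,j}$ for $j\geq2$. Modulo the span of these commutators, any matrix is a multiple of $E_{1,1}$, and the multiplier must be its trace.

Let $J$ consist of the first $e$ columns of the identity matrix of size $a$. Define integer matrices of shapes $n\times2a$ and $4a\times n$ by
$$
U=\begin{bmatrix}I&0\\0&I\\-I&-I\\-I&-S\\-I&-T\\-I&-JJ^T\\0&J^T\end{bmatrix},\qquad
V=\begin{bmatrix}I&I&I&0&0&0&0\\ I&S&0&I&0&0&0\\ I&T&0&0&I&0&0\\ I&0&0&0&0&I&J\end{bmatrix}.
$$
Then $VU=0$, $U$ has a left inverse over $\Z$, and $V$ has a right inverse over $\Z$. Extend the columns of $U$ to a basis of $\ker V\subset\Z^n$, and append the columns of a right inverse of $V$. This gives $G\in GL_n(\Z)$ whose first $2a$ columns form $U$, and such that the last $4a$ rows of $G^{-1}$ form $V$.

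Let $B$ be the direct sum of $4a/b$ copies of $B_1$. It is invertible, because $\chi_{B_1}$ is comaximal with $t$. By Lemma \ref{traces} there is a value $C$ of size $e$ with $\tr C=\tr A-\tr B$. For a $2a\times4a$ matrix $Z$ over $R$, put
$$
W(Z)=G\begin{bmatrix}0&0&Z\\0&C&0\\0&0&B\end{bmatrix}G^{-1}=W(0)+UZV.
$$
The middle factor is the conjugate of $0\oplus C\oplus B$ by the block unitriangular matrix with corner $ZB^{-1}$. So every $W(Z)$ is a value of $f$. Since $\tr W(0)=\tr A$, it remains to show that the diagonal blocks $D_1,\dots,D_7$ of $UZV$ can be prescribed subject only to $\sum\tr D_i=0$.

Divide $Z$ into square blocks $Z_{ij}$ of size $a$. The equations to be solved are
\begin{align*}
D_1&=Z_{11}+Z_{12}+Z_{13}+Z_{14}, & D_2&=Z_{21}+Z_{22}S+Z_{23}T,\\
D_3&=-Z_{11}-Z_{21}, & D_4&=-Z_{12}-SZ_{22},\\
D_5&=-Z_{13}-TZ_{23}, & D_6&=-Z_{14}-JJ^TZ_{24},\\
D_7&=J^TZ_{24}J.
\end{align*}
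Take $Z_{24}=JD_7J^T$, which solves the last one. The sum of the first six then reads
$$
D_1+\dots+D_6+JD_7J^T=[Z_{22},S]+[Z_{23},T].
$$
The left side is traceless, so we can choose $Z_{22},Z_{23}$ to satisfy it. Now determine $Z_{21}$ from the equation for $D_2$, and $Z_{11},\dots,Z_{14}$ from those for $D_3,\dots,D_6$. The equation for $D_1$ follows.
\end{proof}

\section{Main Results}\label{main}

\begin{proof}[Proof of Theorem \ref{fields}]
The trace condition is clearly necessary. Conversely, let $\tr A=\tau_1+\tau_2$ with $\tau_1\in\T(f)$ and $\tau_2\in\T(g)$. We apply Proposition \ref{separable} with the groups $\T(f)$ and $\T(g)$, taking $s$ from Lemma \ref{traces}. If $\tr A=0$, we may instead take $\tau_1=\tau_2=0$, the zero groups, and $s=1$.

Suppose that $n\geq2N_0+2$, and let $a$ be given by Theorem \ref{classes} for $k=\lfloor n/2\rfloor$. Both $a$ and $n-a$ are at least $N_0$. Apply Proposition \ref{separable} first to the smaller of these sizes and then to the other. We obtain values of $f$ of sizes $a$ and $n-a$, with traces $\tau_1$ and $0$, whose characteristic polynomials $P_1,P_2$ are separable and coprime. We also obtain a value of $g$ of size $n$, with trace $\tau_2$ and separable characteristic polynomial $Q$.

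Theorem \ref{classes} gives $A=B+C$ with $\chi_B=P_1P_2$ and $\chi_C=Q$. These polynomials are separable, so $B$ is a value of $f$ and $C$ is a value of $g$. Substituting the various choices of $s$ in $2N_0+2$ gives $N(d,m)$ and the bounds (a)--(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rings}]
Only the implication from (ii) to (iii) needs proof. Keep the notation of \S\ref{ring}, and put $N(f)=7(s+6b)$. Let $\Lambda$ be block diagonal, with $i$th block the direct sum of $a/b$ copies of $B_i$ for $1\leq i\leq6$, and with seventh block zero. It is a value of $f$, so $\tr(A-2\Lambda)$ lies in the group $\T_R(f)$. By Proposition \ref{diagonal} there is a value $W$ such that $A-2\Lambda-W=A_++A_-$, with $A_+$ strictly block upper triangular and $A_-$ strictly block lower triangular. Then
$$
A=W+(\Lambda+A_+)+(\Lambda+A_-),
$$
and the last two summands are conjugate to $\Lambda$ by Lemmas \ref{sylvester} and \ref{comax}. Finally $\T_\Z(x^k)=\Z$, since this group contains $1$.
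\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
We use the notation of Appendix \ref{sums}. For a function $\nu$ on $M_n(\F_q)$, let $\bar\nu$ be its average over translations by traceless matrices. The Fourier transform of $\bar\nu$ equals $\hat\nu$ at scalar matrices and vanishes elsewhere.

Let $\nu_f,\nu_g$ be the restrictions of the distributions of $f(X),g(Y)$ to the good matrices, and let $\mu'=\nu_f*\nu_g$. At most $q^{2nr+1}$ matrices $\xi$ have $r(\xi)=r$. So the Cauchy--Schwarz inequality, Parseval's identity and Lemma \ref{fourier} give
\begin{align*}
\|\mu'-\bar\mu'\|_1^2&\leq\sum_{r(\xi)\geq1}|\hat\nu_f(\xi)|^2|\hat\nu_g(\xi)|^2\\
&\leq256\sum_{r\geq1}q^{2nr+1-3nr}+64q^{-n^2/30}\leq512q^{1-n}+64q^{-n^2/30}.
\end{align*}
By Lemma \ref{good}, $\|\bar\mu-\bar\mu'\|_1\leq\|\mu-\mu'\|_1\leq4q^{\omega-n/30}$.

Finally, $\|\bar\mu-\mu_0\|_1$ is the $L^1$ distance between the distribution of $\tr f(X)+\tr g(Y)$ and the uniform distribution on $\T(f)+\T(g)$. A nontrivial character of this group extends to $\F_q$, and is nontrivial on $\T(f)$ or on $\T(g)$. So by Lemma \ref{bias} this distance is at most $q^{1/2}(dq^{-\lfloor n/d\rfloor})^{1/2^d}$. As $\omega$ depends only on $d$ and $m$, the theorem follows from the triangle inequality.
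\end{proof}

\begin{prop}\label{sharp}
\begin{enumerate}[(a)]
\item For every odd $q$ there are $f,g\in\F_q[x]$ with $\T(f)=\F_q$ such that, for every odd $n$, some scalar matrix in $M_n(\F_q)$ is not of the form $f(X)+g(Y)$.
\item For every $k\geq2$ there are arbitrarily large $n$ and commutative rings $R$ such that some sum of $k$th powers in $M_n(R)$ is not a sum of two $k$th powers.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\alpha$ be a nonsquare, $f=(x^2-\alpha)^2-\alpha^2$ and $g=-\alpha f$. The companion matrices of $t^4-\beta$ show that $\T(f)=\F_q$. The equation $f(X)+g(Y)=(\alpha^3-\alpha^2)I$ says that $(X^2-\alpha I)^2=\alpha(Y^2-\alpha I)^2$. Since $t^2-\alpha$ is irreducible, each side has the eigenvalue $0$ with even multiplicity, and so has an odd number of nonzero eigenvalues. Their product is a square in $\F_q$ on the left and a nonsquare on the right.

(b) Let $k$ be even and $n$ odd, and take $R=\Z$. The $k$th power of a real $n\times n$ matrix has an odd number of eigenvalues in $[0,\infty)$ and an even number in $(-\infty,-1]$. Hence $X^k=-I-Y^k$ is impossible, whereas $-I$ is a sum of $k$th powers for large $n$.

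Now let $k$ have an odd prime factor $p$. Let $A_1,\dots,A_{n^2-1}$ be a basis of the traceless matrices over $\F_p$. Take $R=\F_p[\epsilon_1,\dots,\epsilon_{n^2-1}]$ with all $\epsilon_i\epsilon_j=0$, and $A=\sum\epsilon_iA_i$. For large $n$ this is a sum of $k$th powers by Theorem \ref{rings}. Suppose that $A=X^p+Y^p$, and let $X_0,Y_0\in M_n(\F_p)$ be the constant terms of $X,Y$. Then $W=X_0^p=-Y_0^p$ commutes with $X_0$ and $Y_0$. The derivative of the $p$th power map at $X_0$ is $(\ad X_0)^{p-1}$. So every $A_i$ lies in the sum of the images of $(\ad X_0)^{p-1}$ and $(\ad Y_0)^{p-1}$. It follows that $\tr(WA_i)=0$ for all $i$, so $W$ is scalar. Then $(\ad X_0)^p=(\ad Y_0)^p=0$, and each of the two images has dimension at most $n^2/p$. This gives $n^2-1\leq2n^2/3$, which is false for $n\geq2$.
\end{proof}

\appendix

\section{Character Sums over Finite Fields}\label{sums}

Here $f\in\F_q\langle x_1,\dots,x_m\rangle$ is nonzero of degree at most $d$, and $X$ is uniformly random in $M_n(\F_q)^m$. Call a matrix in $M_n(\F_q)$ \emph{good} if all its eigenspaces over $\overline\F_q$ have dimension at most $n/30$. Let $\omega$ be the number of words of length at most $30d$, including the empty word. The next proof exposes the matrices one vector at a time, a method familiar from the study of word maps \cite{LST2,EJ}.

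\begin{lem}\label{good}
The probability that $f(X)$ is not good is at most $2q^{\omega-n/30}$.
\end{lem}

\begin{proof}
Call $v\in\F_q^n$ \emph{dependent} if the $\omega$ vectors $w(X)v$ with $|w|\leq30d$ are linearly dependent. Fix $v\neq0$ and reveal these vectors in order of length. Suppose that the first $j$ are independent, and that the next is $X_iw'(X)v$. So far $X_i$ has been evaluated only on a subspace not containing $w'(X)v$. The new vector is therefore uniformly distributed, and lies in the span of the earlier ones with probability $q^{j-n}$. Thus $v$ is dependent with probability at most $q^{\omega-n}$, and the expected number of dependent vectors is at most $2q^\omega$.

Suppose that an eigenspace of $f(X)$ has dimension greater than $n/30$. So do its Galois conjugates, and hence the minimal polynomial $P$ of the eigenvalue has degree less than $30$. Now $P(f)$ is a nonzero noncommutative polynomial of degree at most $30d$. The kernel of $P(f(X))$ therefore consists of dependent vectors, and it has more than $q^{n/30}$ elements. Markov's inequality completes the proof.
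\end{proof}

Fix a nontrivial additive character $\psi$ of $\F_q$. For $\xi\in M_n(\F_q)$ put
$$
\hat\nu(\xi)=\sum_B\nu(B)\psi(\tr B\xi),\qquad r(\xi)=\min_{\lambda\in\F_q}\rank(\xi-\lambda I).
$$

\begin{lem}\label{fourier}
Let $\nu\geq0$ be a conjugation invariant function of total mass at most $1$, supported on good matrices. Then $\sum_\xi|\hat\nu(\xi)|^2\leq4q^{n^2/30}$, and
$$
|\hat\nu(\xi)|\leq\begin{cases}4q^{-3nr(\xi)/4}&\text{if }1\leq r(\xi)\leq n/10,\\ 4q^{-n^2/30}&\text{if }r(\xi)>n/10.\end{cases}
$$
\end{lem}

\begin{proof}
If all eigenspaces of $B$ have dimension at most $e$, and $C$ is any $r\times r$ matrix, then
\begin{equation}\label{hom}
\dim\{U:BU=UC\}\leq er.
\end{equation}
To see this, triangularize $C$ over $\overline\F_q$ and solve for the columns of $U$ in turn. At least a quarter of all matrices of a given shape have full rank. So \eqref{hom} with $C=B$ shows that the conjugacy class of $B$ has at least $q^{n^2-en}/4$ elements.

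It follows that $\nu(B)\leq4q^{-29n^2/30}$ for all $B$, and Parseval's identity gives the first assertion. If $r(\xi)>n/10$, then all eigenspaces of $\xi$ have dimension at most $9n/10$; for eigenvalues outside $\F_q$ the dimension is even at most $n/2$. Hence $\hat\nu$ takes the value $\hat\nu(\xi)$ at least $q^{n^2/10}/4$ times, and $|\hat\nu(\xi)|^2\leq16q^{-n^2/15}$.

Let $1\leq r=r(\xi)\leq n/10$. It suffices to bound the average of $\psi(\tr G^{-1}BG\xi)$ over $G\in GL_n(\F_q)$, for a fixed good $B$. Its absolute value does not change if we conjugate $\xi$ or subtract a scalar from it. We may thus assume that $\xi=\xi_0\oplus0$, where $\xi_0$ has size $2r$ and its image is spanned by the first $r$ basis vectors. Let $B_{ij}$ be the corresponding blocks of $G^{-1}BG$. A further conjugation by $\left[\begin{smallmatrix}I&Y\\0&I\end{smallmatrix}\right]$ replaces $B_{11}$ by $B_{11}+YB_{21}$. Averaging over $Y$ gives zero unless $B_{21}\xi_0=0$. So it suffices to bound the probability of this event.

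Let $U$ consist of the first $r$ columns of $G$, and $U'$ of the next $r$. The event says that $BU=UC+U'C'$ for some $r\times r$ matrices $C,C'$. Given $C,C',U'$, there are at most $q^{nr/30}$ solutions $U$, by \eqref{hom}. The pair $(U,U')$ is uniform among at least $q^{2nr}/4$ possibilities. Hence the probability is at most
$$
4q^{2r^2+nr+nr/30-2nr}\leq4q^{-3nr/4}.\qedhere
$$
\end{proof}

\begin{lem}\label{bias}
Let $n\geq d$, and let $\theta$ be an additive character of $\F_q$ which is nontrivial on $\T(f)$. Then $|\mathbb E\,\theta(\tr f(X))|^{2^d}\leq dq^{-\lfloor n/d\rfloor}$.
\end{lem}

\begin{proof}
Let $p$ be the characteristic. We have $\tr C^p=(\tr C)^p$, and each character $y\mapsto\theta(\gamma y^p)$ has the form $y\mapsto\theta(\gamma'y)$. Hence there are $\gamma_{w,e}\in\F_q$ such that, for tuples $X$ of every size,
$$
\theta(\tr f(X))=\theta(\Psi(X)),\qquad \Psi(X)=\sum_{w\in\mathcal W,\ p\nmid e,\ e|w|\leq d}\gamma_{w,e}\tr w(X)^e.
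$$
By the hypothesis on $\theta$, some coefficient is nonzero. Choose a longest word $w^e=x_{i_1}\cdots x_{i_\ell}$ with $\gamma=\gamma_{w,e}\neq0$.

Take disjoint sets of indices $I_j$, $j\in\Z/\ell\Z$, each of size $a=\lfloor n/d\rfloor$. Let $Z_j$ be the $I_j\times I_{j+1}$ block of $X_{i_j}$, and fix all other entries of $X$. A closed walk of length at most $\ell$ which uses every $Z_j$ uses them once each, in cyclic order. Exactly $e$ of the $\ell$ rotations of $w^e$ are equal to $w^e$. So the terms of $\Psi$ which involve all the $Z_j$ add up to $e\gamma\tr(Z_1\cdots Z_\ell)$, and $e\gamma\neq0$.

Apply the Cauchy--Schwarz inequality once in each block $Z_j$ (Weyl differencing). This removes every term which misses one of the blocks, and gives
$$
|\mathbb E_Z\,\theta(\Psi)|^{2^\ell}\leq\mathbb E_Z\,\theta\bigl(e\gamma\tr(Z_1\cdots Z_\ell)\bigr)=\Pr(Z_2\cdots Z_\ell=0)\leq(\ell-1)q^{-a}.
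$$
For the last inequality, apply the factors one after another to a fixed nonzero vector. Averaging over the remaining entries proves the lemma.
\end{proof}

\section{A Determinant Identity}

\begin{lem}\label{det}
Let the column $u$ be cyclic for $C_2\in M_b(\F)$.
\begin{enumerate}[(a)]
\item For every row $y$, the vector $u$ is cyclic for $C_2+uy$. Every monic polynomial of degree $b$ is the characteristic polynomial of one of these matrices.
\item Let the row $v$ be cyclic for $C_1\in M_a(\F)$. Every monic polynomial of degree $a+b$ whose roots have sum $\tr C_1+\tr C_2$ is the characteristic polynomial of $C=\left[\begin{smallmatrix}C_1&Z\\ uv&C_2\end{smallmatrix}\right]$ for some $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
The entries of $\adj(tI-C_2)u$ form a basis of the polynomials of degree less than $b$. Indeed, if $y(tI-C_2)^{-1}u=0$ for a constant row $y$, then expanding in powers of $t^{-1}$ gives $yC_2^ju=0$ for all $j$, so $y=0$. The span of $u,C_2u,\dots,C_2^ju$ is unchanged when $uy$ is added to $C_2$, and
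$$
\det(tI-C_2-uy)=\chi_{C_2}(t)-y\adj(tI-C_2)u.
$$
This proves (a). Taking a Schur complement, and using the same identity with $y=v(tI-C_1)^{-1}Z$, we obtain
$$
\chi_C(t)=\chi_{C_1}(t)\chi_{C_2}(t)-v\adj(tI-C_1)\,Z\,\adj(tI-C_2)u.
$$
The entries of $v\adj(tI-C_1)$ form a basis of the polynomials of degree less than $a$. The products of the elements of the two bases span the polynomials of degree at most $a+b-2$. So the last term runs through all of these as $Z$ varies, which proves (b).
\end{proof}

\end{document}
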